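\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb E}
\newcommand{\cV}{\mathcal V}
\newcommand{\supp}{\operatorname{Supp}}

\title{Information Greenhouses beyond Two States:\\
\Large Optimal Persuasion for Every Prior and Every Information Attitude}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A doctor wants a patient with anticipatory utility to take a test and, if he is sick, to accept treatment. She can inform him about his untreated prognosis before and after the test. The main result of Chen (2024) solves this problem when the prognosis takes two values and utility is concave. I solve it for every distribution of the prognosis and with no assumption on curvature. An optimal policy has three cutoffs: the worst prognoses are treated, an interval of better ones is advised against testing, and the remaining prognoses are tested and reassured. I give necessary and sufficient conditions for reassurance to be needed. Two conclusions of the binary model do not extend. With three prognoses, reassurance can raise the treatment rate from nearly zero to nearly one even for a patient whom fear drives toward the test. Reassurance can also be credible without commitment, and under concave utility I determine exactly when.
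\end{abstract}

\begin{flushright}
\textit{``Where ignorance is bliss, 'tis folly to be wise.''}\\
--- Thomas Gray
\end{flushright}

\section{Introduction}

A patient who dreads a diagnosis can be brought to a test in two ways. He can be told that the disease is too dangerous to ignore, or he can be promised a gentle conversation if the result is bad. Chen (2024) asks which approach a doctor should take when she controls what the patient learns about his prognosis without treatment.

The answer, Proposition~1 of that paper, is a classification of patients. A \textit{fear-reactive} patient would take the test if he knew that his prognosis were the worst possible. He should be warned in advance and told nothing after the test. A \textit{fear-avoidant} patient would refuse. He can be reached only through an \textit{information greenhouse}, a promise of comfort after the test, and this promise requires commitment.

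The classification assumes that the prognosis takes two values and that anticipatory utility is concave. Yet prognoses come in many grades, and a patient may seek some news while avoiding other news. This paper removes both assumptions. The two-state method of concavifying a function of one belief is no longer practical, so I work directly with the groups of patients who are treated, reassured, and left untested.

The main result, Proposition~\ref{prop:main}, holds for every prior and every smooth increasing utility. The optimal treatment rule is unique: a sick patient is treated when his prognosis is below a cutoff. This rule is implemented by an \textit{interval policy}, which advises against the test on a single interval above the cutoff. The untreated patients on both sides of that interval are tested and reassured. The proposition also gives the optimal value and the exact conditions under which disclosure after the test is needed.

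For concave utility these conditions reduce to one comparison. There is a threshold $\gamma$ that depends on the prior only through the best possible prognosis. A greenhouse strictly improves on warning exactly when the best warning is held back by reluctance to test and stops at a prognosis below $\gamma$. With two states, the best warning for a fear-reactive patient uses up the bad state and leaves nothing to pool, which explains Chen's classification. With three states the classification can fail completely: warning may treat almost no such patient while a greenhouse treats almost all of them.

The role of commitment changes as well. Under concave utility, the optimum is credible exactly when the additional patients whom the greenhouse brings to treatment have an average prognosis at or above the point of indifference to treatment. This is impossible with two states, but it happens with a uniform prior. Finally, I let the risk of disease, the two prognoses and the cost of treatment all be uncertain and correlated. The interval then becomes a convex set.

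\subsection{Literature}

The model and its terminology come from Chen (2024), who builds on the anticipatory utility of Caplin and Leahy (2001). Chen's Appendix~C allows nonconcave utility with two states, solving the post-test problem in general and the whole problem for inverse S-shaped utility. Chen's Appendix~D treats a binary treated prognosis. I know of no earlier solution with more than two states. Rosar (2017) and Schweizer and Szech (2018) design the test itself. Lipnowski and Mathevet (2018) show that an information-averse agent need only be told what to do, an observation I use in the concave case.

Several tools are borrowed. Merging the messages that recommend testing is the multistage revelation principle (Myerson, 1986; Makris and Renou, 2023). Describing signals by distributions of posterior means follows Gentzkow and Kamenica (2016). The price functions in the proofs are those of Kolotilin (2018), Dworczak and Martini (2019), and Dworczak and Kolotilin (2024). Here two prices are needed, one for rewarding a test and one for discouraging refusal. In one dimension, Lemma~\ref{lem:spread} is essentially the description of the shadow of an atom in Beiglb\"ock and Juillet (2016).

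Signals that separate an interval from its two flanks also appear in Guo and Shmaya (2019), Kleiner, Moldovanu and Strack (2021), and Arieli et al.\ (2023). The closest in spirit is the dynamic tail-censorship of Koh, Sanguanmoo and Zhong (2024), where intermediate states are released first and the tails are held back to keep an agent waiting. In the present problem the same shape arises whether the agent likes or dislikes information.

\bigskip
Section~\ref{sec:model} sets out the model and Section~\ref{sec:main} solves it. Section~\ref{sec:commit} concerns commitment, Section~\ref{sec:multi} allows several uncertain variables, and Section~\ref{sec:conclusion} concludes.

\section{The Model}\label{sec:model}

\subsection{Economic Environment}

A patient (``he'') is free of disease with probability $\alpha\in(0,1)$, and in that case he ends up healthy. If he is sick, he ends up healthy with probability $\bar p$ under treatment and with probability $p$ otherwise. Treatment costs him $c$. It is available only after a free test that publicly reveals whether he is sick.

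\textbf{The prognosis.} The untreated prognosis $p$ is unknown and independent of sickness. Its prior $F$ is an arbitrary probability measure. Let $p_L$ and $p_H$ be the smallest and largest points of its support, and write $I=[p_L,p_H]$ and $k=\bar p-c$. As in the binary model,
\[
0\le p_L<k<p_H<\bar p\le1 .
\]
To handle atoms, write $p=Q(r)$, where the \textit{rank} $r$ is uniform on $[0,1)$ and $Q(r)=\inf\{x:F([0,x])>r\}$ is the right-continuous quantile function. A cutoff in $r$ may split an atom of $F$ at random.

\textbf{Information disclosure.} The doctor (``she'') commits to a \textit{policy}, a triple of random messages $(s,s^1,s^0)$ that are jointly distributed with $p$ and independent of sickness. The patient sees the \textit{ex ante} message $s$ and decides whether to be tested. He then sees the \textit{interim} message $s^1$ if he is found sick, or $s^0$ if he refused. Last, a patient found sick decides on treatment. Let $m^i=\E[p\mid s,s^i]$.

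\subsection{Preferences}

The patient evaluates his expected physical payoff through $\phi:[0,1]\to\mathbb R$, which is continuously differentiable and strictly increasing, with $\phi(1)=1$. Its curvature is unrestricted unless I say otherwise. Define
\[
W(m)=\alpha+(1-\alpha)\phi(m),\qquad v=W(k),\qquad V(m)=\max\{v,W(m)\},
\]
\[
V_0(m)=\phi\bigl(\alpha+(1-\alpha)m\bigr).
\]
Testing yields $V(m^1)$ and refusal yields $V_0(m^0)$. Ties are broken in the doctor's favor. Thus the patient takes the test when
\begin{equation}\label{eq:test}
\E[V(m^1)\mid s]\ge\E[V_0(m^0)\mid s],
\end{equation}
and accepts treatment when $m^1\le k$. He is \textit{fear-reactive} if $v\ge V_0(p_L)$ and \textit{fear-avoidant} otherwise.

The doctor maximizes the probability that he ends up healthy. Equivalently, she maximizes the \textit{gain} $\E[(\bar p-p)\mathbf 1\{\text{tested and }m^1\le k\}]$. All statements about treatment below are conditional on sickness.

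\section{Optimal Persuasion with an Arbitrary Prior}\label{sec:main}

\subsection{Incentive Constraints}

A \textit{group} is a nonnegative measure $G\le F$, that is, the distribution of $p$ restricted to some event. Its mass is $|G|$ and its mean is $m(G)$. The group with ranks $r\le q$ is denoted by $F_q$.

Write $H\preceq G$ if $\int u\,dH\le\int u\,dG$ for all continuous convex $u$. By Strassen (1965), for compactly supported measures on $\mathbb R^d$ this holds if and only if some signal about a state drawn from $G$ has $H$ as its distribution of posterior means. Define
\[
\cV(G)=\max_{H\preceq G}\int V\,dH,\qquad \cV_0(G)=\min_{H\preceq G}\int V_0\,dH .
\]
I call signals attaining these values the \textit{most comforting} and the \textit{harshest} disclosure for $G$. Each solves a standard static persuasion problem.

A policy determines a \textit{treated} group $T$ (tested, with $m^1\le k$) and a \textit{reassured} group $C$ (tested, with $m^1>k$). Call a pair of groups \textit{feasible} if $T+C\le F$ and
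\begin{equation}\label{eq:feasible}
\int(k-p)\,dT\ge0,\qquad \Delta(T,C)\equiv|T|v+\cV(C)-\cV_0(T+C)\ge0 .
\end{equation}
These are the treatment constraint and the testing constraint.

\begin{lemma}[Reduction to two groups]\label{lem:reduce}
Every policy determines a feasible pair. Conversely, for every feasible pair $(T,C)$, some policy has gain at least $\int(\bar p-p)\,dT$.
\end{lemma}

\begin{proof}
Integrating $m^1\le k$ over the treated gives the first constraint. By Jensen's inequality, the distribution of $m^1$ among the reassured is $\preceq C$, and that of $m^0$ among the tested is $\preceq T+C$. Integrating \eqref{eq:test} over the tested therefore gives the second constraint.

For the converse, let $s$ say whether the patient belongs to $T+C$. If he does and refuses, use the harshest disclosure for $T+C$. If he is found sick, say whether he belongs to $T$, and within $C$ use the most comforting disclosure. By \eqref{eq:feasible}, he takes the test and accepts treatment in $T$.
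\end{proof}

\begin{lemma}[Worst prognoses first]\label{lem:cutoff}
If $(T,C)$ is feasible and $q=|T|$, then $(F_q,C')$ is feasible for some $C'$ with $|C'|=|C|$. Moreover, $\int p\,dF_q\le\int p\,dT$, with equality only if $T=F_q$.
\end{lemma}

\begin{proof}
See Appendix~\ref{pf:cutoff}.
\end{proof}

\subsection{Main Result: Interval Policies}

\begin{definition}[Interval policy]
The interval policy with cutoffs $0\le q\le a\le b\le1$ is the policy constructed in Lemma~\ref{lem:reduce} from $T=F_q$ and $C=(F_a-F_q)+(F-F_b)$. It gives the following advice.
\begin{center}\upshape
\begin{tabular}{l|cccc}
Rank & $[0,q]$ & $(q,a]$ & $(a,b]$ & $(b,1)$\\\hline
Before the test & test & test & do not test & test\\
If found sick & treat & reassure & & reassure
\end{tabular}
\end{center}
The case $a=q$, $b=1$, in which nothing is disclosed after the test, is \textup{warning-in-advance}.
\end{definition}

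As in Chen (2024), even warning-in-advance is backed by disclosure after a refusal. Let $S(q)=\max_{C\le F-F_q}\Delta(F_q,C)$, and define
\begin{align*}
q_e&=\max\Bigl\{q\in[0,1]:\int(k-p)\,dF_q\ge0\Bigr\},\\
q_W&=\max\{q\le q_e:\Delta(F_q,0)\ge0\},\\
q^*&=\max\{q\le q_e:S(q)\ge0\}.
\end{align*}
The first integral is concave in $q$ and positive for small $q>0$. Hence $q_e>0$, and $F_q$ meets the treatment constraint exactly when $q\le q_e$. Clearly $q_W\le q^*\le q_e$.

When $q_W<1$, let $t=Q(q_W)$ be the prognosis at which the best warning stops. Let $J$ consist of $(p_L,p_H)$ and those endpoints that are atoms of $F$.

\begin{proposition}[Optimal persuasion for every prior and information attitude]\label{prop:main}
\mbox{}
\begin{enumerate}
\item[(i)] The optimal gain is $\int_0^{q^*}(\bar p-Q(r))\,dr$. It is attained by an interval policy with first cutoff $q^*$, and every optimal policy has treated group $F_{q^*}$.
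\item[(ii)] Some optimal policy discloses nothing after the test if and only if $q^*=q_W$. In that case warning-in-advance is optimal.
\item[(iii)] For a fear-reactive patient, $q^*=q_W$ if and only if either $q_W=q_e$ or there is a continuous concave function $w\le V_0$ on $I$ such that
\begin{equation}\label{eq:sandwich}
\int w\,dF_{q_W}=q_Wv,\qquad\text{and on $[t,p_H]$, $w$ is affine and $w\ge V$.}
\end{equation}
\item[(iv)] For a fear-avoidant patient, $q_W=0$. Moreover, $q^*>0$ if and only if there are finitely supported probability measures $H_1,H_0$ on $J$ with equal means such that $H_1([0,k])>0$ and $\int V\,dH_1\ge\int V_0\,dH_0$. If $F(\{p_L\})=0$, this holds if and only if no affine function lies between $V$ and $V_0$ on $I$, that is, no affine $\ell$ satisfies $V\le\ell\le V_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
See Appendix~\ref{pf:main}.
\end{proof}

In \eqref{eq:sandwich}, $w(x)$ measures how much a patient with prognosis $x$ adds to the value of refusing. If $w$ is a straight line above $V$ on the prognoses that the warning leaves out, then no way of pooling them adds more to the value of testing than to the value of refusing. When the support of $F$ has no gaps, the search for $w$ reduces to a search for one slope.

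\begin{corollary}[A one-parameter test]\label{cor:slope}
Suppose that $\supp F=I$, $v>V_0(p_L)$ and $q_W<q_e$. Let $y$ be the highest posterior mean in the support of a harshest disclosure for $F_{q_W}$. Warning-in-advance is optimal if and only if some $\sigma\le V_0'(y)$ satisfies
\[
V(x)\le V_0(y)+V_0'(y)(t-y)+\sigma(x-t)\le V_0(x)\qquad\text{for all }x\in[t,p_H].
\]
\end{corollary}

\begin{proof}
See Appendix~\ref{pf:slope}.
\end{proof}

\subsection{How Interim Comfort Pays for Additional Treatment}

In this subsection $\phi$ is strictly concave. Then $W<V_0$ on $[0,1)$, and the harshest disclosure is full disclosure. Let $\ell_m$ be the tangent to $W$ at $m$, and define
\[
D(G)=\int(v-V_0)\,dG,\qquad B(q)=\min_{m\in I}\int(\ell_m-V_0)^+\,d(F-F_q).
\]
Here $D(G)=\Delta(G,0)$ is the testing surplus of a treated group. The proof below shows that $B(q)$ is the largest surplus obtainable by reassuring patients of rank above $q$.

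The \textit{greenhouse threshold} is
\[
\gamma=\min\bigl\{x\in[0,p_H]:\text{on $[x,p_H]$, the chord of $V_0$ lies weakly above $W$}\bigr\}.
\]
Raising $x$ raises the chord, so the set in braces is $[\gamma,p_H]$. Also $\gamma<p_H$, because $W(p_H)<V_0(p_H)$. The threshold depends only on $\phi$, $\alpha$ and $p_H$.

\begin{proposition}[Optimal persuasion under information avoidance]\label{prop:concave}
Let $\phi$ be strictly concave.
\begin{enumerate}
\item[(i)] $q^*=\max\{q\le q_e:D(F_q)+B(q)\ge0\}$, and a single reassuring message suffices.
\item[(ii)] $q^*>q_W$ if and only if $q_W<q_e$ and $t<\gamma$.
\item[(iii)] Suppose $F$ is atomless with support $I$, and $q_W<q^*<q_e$. Then there are cutoffs $q^*<a<b<1$ such that every optimal policy leaves untested exactly the ranks in $(a,b]$, up to a null set. All reassured patients hold the same posterior mean $m$, and $Q(a)$ and $Q(b)$ are the two points at which $\ell_m$ crosses $V_0$.
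\end{enumerate}
\end{proposition}

\begin{proof}
See Appendix~\ref{pf:concave}.
\end{proof}

Chen's classification is the case $\supp F=\{p_L,p_H\}$. A fear-reactive patient has $q_W\ge F(\{p_L\})$. So either $q_W=q_e$ or $t=p_H>\gamma$, and warning is optimal. A fear-avoidant patient can be treated exactly when $p_L<\gamma$. In that case $B(q^*)>0$, so the reassured group contains both states and the treated group contains only $p_L$. The untested group contains at most one state, since otherwise $(T,C)$ could be scaled up. This is Chen's policy of committed comfort.

With a continuous prior, part (iii) makes a prediction that two states cannot express: testing must be nonmonotone in the prognosis.

\begin{example}\label{ex}
Let $\phi(x)=1-(1-x)^2$. The tangent $\ell_m$ crosses $V_0$ where $1-x=(1-m)/(1\pm\sqrt\alpha)$, so
\[
\gamma=\max\Bigl\{0,\;1-(1-p_H)\frac{1+\sqrt\alpha}{1-\sqrt\alpha}\Bigr\}.
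\]
Take $\alpha=1/4$, $\bar p=1$, $c^2=0.440875$ (so $k\approx0.336$), and $F$ uniform on $[0,0.95]$. The patient is fear-reactive, and $t\approx0.493<\gamma=0.85$. The tangent at $m=0.775$ crosses $V_0$ at $0.55$ and $0.85$, and the set $(0.5,0.55]\cup(0.85,0.95]$ has mean $m$. At the cutoff $p=0.5$ one finds $D+B=0$, and $D+B$ decreases strictly thereafter. The doctor therefore treats $[0,0.5]$, leaves $(0.55,0.85]$ untested, and gives one reassuring message to everyone else.
\end{example}

The next result says exactly when the binary prescription for a fear-reactive patient is valid for all priors, and how badly it can fail otherwise.

\begin{corollary}[Scope of the binary classification]\label{cor:scope}
Fix a strictly concave $\phi$ and $\alpha,\bar p,c,p_L,p_H$ such that the patient is fear-reactive. Let $n\in[p_L,k)$ solve $V_0(n)=v$.
\begin{itemize}
\item If $n\ge\gamma$, warning-in-advance is optimal for every prior with endpoints $p_L,p_H$.
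\item If $n<\gamma$, then for every $\varepsilon>0$ there is a three-point prior with these endpoints for which $q_W<\varepsilon$ and $q^*>1-\varepsilon$.
\end{itemize}
\end{corollary}

\begin{proof}
See Appendix~\ref{pf:scope}.
\end{proof}

The parameters of Example~\ref{ex} fall in the second case, with $n\approx0.233$.

\subsection{Ex Ante Disclosure}

The untested patients form an interval for a reason that does not involve curvature. Suppose the tested group is made more dispersed while its mass and mean are held fixed. The doctor can still generate every distribution of posterior means that she could generate before, both after a test and after a refusal. She therefore loses nothing by testing extreme prognoses in place of intermediate ones. The following lemma describes where such exchanges end. I state it in any dimension for use in Section~\ref{sec:multi}.

\begin{lemma}[Convex exclusion]\label{lem:spread}
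Let $G\le M$ be finite measures with compact support in $\mathbb R^d$. There is a measure $G'\le M$ with $G\preceq G'$ such that the convex hull $K$ of $\supp(M-G')$ either has at most one point or satisfies $G'(\operatorname{relint}K)=0$.
\end{lemma}

\begin{proof}
See Appendix~\ref{pf:spread}.
\end{proof}

\section{When Comfort Needs No Dynamic Commitment}\label{sec:commit}

Call a policy \textit{credible} if, after every ex ante message, the disclosure promised for a sick result maximizes the doctor's gain once the test has been taken. After a refusal she is indifferent among disclosures, so no condition is needed there. This is the sequential optimality requirement behind Proposition~6 of Chen (2024). Let $k^+=Q(F([0,k]))$ be the infimum of the possible prognoses above $k$.

\begin{proposition}[Credible comfort]\label{prop:commit}
Let $\phi$ be strictly concave and $F(\{k\})=0$.
\begin{enumerate}
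\item[(i)] Some optimal policy is credible if and only if
\begin{equation}\label{eq:credible}
\int_{q_W}^{q^*}\bigl(Q(r)-k\bigr)\,dr\ge0 .
\end{equation}
\item[(ii)] Some credible policy treats a fear-avoidant patient with positive probability if and only if $k^+<\gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}
See Appendix~\ref{pf:commit}.
\end{proof}

After the test, the doctor is tempted to move reassured patients into the treated group. She cannot do so if that group is already indifferent to treatment. She therefore uses two messages that recommend the test. One is a pure warning. The other promises comfort, and the patients treated after it have mean prognosis exactly $k$. Condition \eqref{eq:credible} says that such a division exists.

With two states, the additional patients all have prognosis $p_L<k$, and $k^+=p_H>\gamma$. This is why comfort always requires commitment in the binary model. In Example~\ref{ex} the additional patients have prognoses near $0.5>k$, so comfort is both necessary and credible.

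\section{Optimal Disclosure of Several Medical Variables}\label{sec:multi}

Now let the whole vector $(\alpha,p,\bar p,c)$ be unknown. Its prior is arbitrary, with compact support in $\{0\le\alpha<1,\ 0\le p\le\bar p\le1,\ c\ge0\}$. Given this vector, the patient is sick with probability $1-\alpha$, independently of the messages. Sickness may thus be correlated with the prognosis. Define
\[
z=(1-\alpha)\,(1,p,\bar p,c)\in\mathbb R^4 .
\]

\begin{proposition}[Multidimensional uncertainty]\label{prop:multi}
There are an optimal policy with at most two ex ante messages and a compact convex set $K$, possibly empty, with the following properties.
\begin{enumerate}
\item[(i)] The doctor recommends the test whenever $z\notin K$. Unless $K$ is a single point, she advises against it whenever $z\in\operatorname{relint}K$.
\item[(ii)] If $\phi$ is concave and $(p,\bar p,c)$ has a density on $\mathbb R^3$, the disclosure after the test says only on which side of a plane $(p,\bar p,c)$ lies.
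\end{enumerate}
\end{proposition}

\begin{proof}
See Appendix~\ref{pf:multi}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

For every prior and every information attitude, the doctor should treat the worst prognoses and advise against testing on at most one interval. Under information avoidance, the case for comfort depends on whether the prognoses left over by the best warning are dispersed enough to be worth pooling. The patient's response to the worst prognosis settles this question with two states, but not with three.

Some questions remain open. The credibility result assumes concave utility, and it does not identify the best credible policy when \eqref{eq:credible} fails. In several dimensions I describe the shape of the optimum but give no formula for $K$. Throughout, the doctor knows the patient's preferences.

\appendix
\part*{Appendix}
\section{Proofs}

Measures carry the weak topology and continuous functions the uniform norm. Besides Strassen's theorem, I use the following case of Sion's (1958) minimax theorem. If $X$ and $Y$ are convex subsets of topological vector spaces, $X$ is compact, and $f$ is affine and continuous in each argument, then $\max_X\inf_Yf=\inf_Y\max_Xf$.

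\subsection{Proof of Lemma \ref{lem:cutoff}}\label{pf:cutoff}

Let $G=T+C$, and write $G(x)=G((-\infty,x])$. Let $G_q$ have distribution function $\min\{G(x),q\}$, and set $C'=G-G_q$. For $x<y$,
\[
C'((x,y])=\min\bigl\{G((x,y]),\,(G(y)-q)^+\bigr\}.
\]
The right-hand side is monotone in $G$. Since $G\le F$, it follows that $C'\le F-F_q$.

Write $\le_{st}$ for the first-order stochastic order. The inequalities $\min\{F(x),q\}\ge\min\{G(x),q\}\ge T(x)$ give
\[
F_q\le_{st}G_q\le_{st}T,\qquad C\le_{st}C',\qquad F_q+C'\le_{st}G .
\]
The first relation proves the claim about means and shows that $F_q$ meets the treatment constraint.

Both $\cV$ and $\cV_0$ are nondecreasing in $\le_{st}$. Indeed, couple two ordered states so that $p\le p'$. A signal about either is a signal about both, the posterior means are ordered in the same way, and $V,V_0$ are nondecreasing. Hence $\Delta(F_q,C')\ge\Delta(T,C)\ge0$.\qed

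\subsection{Proof of Lemma \ref{lem:spread}}\label{pf:spread}

Choose $G'$ to maximize $\int\|z\|^2dG'$ over the nonempty compact set $\{G':0\le G'\le M,\ G\preceq G'\}$. Let $R=M-G'$. Suppose that $K$ has more than one point and $G'(\operatorname{relint}K)>0$. Then there is $x\in\operatorname{relint}K$ all of whose neighborhoods in $K$ have positive $G'$-measure.

Take a simplex in $K$, of the same dimension as $K$, with $x$ in its relative interior. Write its vertices as convex combinations of extreme points $x_1,\dots,x_j$ of $K$. These points lie in $\supp R$ and differ from $x$. Let $\rho_i$ be the normalized restriction of $R$ to a small ball around $x_i$, and let $b_i\in K$ be its barycenter. If the balls are small enough, the convex hull of the $b_i$ contains a neighborhood $N$ of $x$ in $K$ that misses every ball.

For $z\in N$, choose measurable convex weights with $\sum_i\lambda_i(z)b_i=z$. Define
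\[
\nu=G'|_N,\qquad \nu'=\sum_i\Bigl(\int\lambda_i\,d\nu\Bigr)\rho_i .
\]
The kernel $z\mapsto\sum_i\lambda_i(z)\rho_i$ preserves means and moves every point of $N$. Thus $\nu\preceq\nu'$, and $\nu'$ has a strictly larger second moment. For small $\epsilon>0$ we have $\epsilon\nu\le G'$ and $\epsilon\nu'\le R$. Then $G'+\epsilon(\nu'-\nu)$ contradicts the choice of $G'$.\qed

\subsection{Proof of Proposition \ref{prop:main}}\label{pf:main}

\noindent\textbf{Step 1:} A dual formula for the testing surplus.

\medskip
Let $L$ be a Lipschitz constant for $V$ and $V_0$ on $I$. Let $\mathcal U$ be the set of convex $L$-Lipschitz functions $u$ on $I$ with $V\le u\le V+2L$. Let $\mathcal W$ be the set of concave $L$-Lipschitz functions $w$ with $V_0-2L\le w\le V_0$. Both sets are convex and compact. I claim that
\begin{equation}\label{eq:prices}
\cV(G)=\min_{u\in\mathcal U}\int u\,dG,\qquad \cV_0(G)=\max_{w\in\mathcal W}\int w\,dG .
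\end{equation}

Let $H$ range over measures on $I$ of mass $|G|$, and $u$ over continuous convex functions. The minimax theorem gives
\[
\cV(G)=\max_H\inf_u\Bigl[\int V\,dH+\int u\,d(G-H)\Bigr]=\inf_u\Bigl[\int u\,dG+|G|\max_I(V-u)\Bigr].
\]
Adding a constant to $u$ shows that this is the infimum of $\int u\,dG$ over continuous convex $u\ge V$. For such $u$, the function $x\mapsto\min_{x'}\{u(x')+L|x-x'|\}$ is convex, is $L$-Lipschitz, and lies between $V$ and $u$. Lowering it until it touches $V$ gives a member of $\mathcal U$. This proves the first formula, and the second follows by applying it to $-V_0$.

By \eqref{eq:prices}, $\Delta(F_q,C)=\min_{u,w}[\int(v-w)\,dF_q+\int(u-w)\,dC]$. A second use of the minimax theorem shows that the maximum defining $S(q)$ is attained and that
\begin{equation}\label{eq:dual}
S(q)=\min_{u\in\mathcal U,\,w\in\mathcal W}\Bigl[\int(v-w)\,dF_q+\int(u-w)^+\,d(F-F_q)\Bigr].
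\end{equation}
The integrands are uniformly bounded, so $S(q)$ and $\Delta(F_q,0)$ are Lipschitz in $q$. Both are nonnegative at $q=0$. Hence $q^*$ and $q_W$ are well defined.

\bigskip
\noindent\textbf{Step 2:} Parts (i) and (ii).

\medskip
Consider any policy and let $q=|T|$. Lemmas~\ref{lem:reduce} and~\ref{lem:cutoff} give $q\le q^*$ and
\[
\int(\bar p-p)\,dT\le\int(\bar p-p)\,dF_q\le\int(\bar p-p)\,dF_{q^*}.
\]
Since $\bar p>p_H$, equality throughout requires $T=F_{q^*}$.

Let $C$ attain $S(q^*)$. Apply Lemma~\ref{lem:spread} to $C\le F-F_{q^*}$ to obtain $C'\succeq C$. By transitivity of $\preceq$, we have $\cV(C')\ge\cV(C)$ and $\cV_0(F_{q^*}+C')\le\cV_0(F_{q^*}+C)$. So $(F_{q^*},C')$ is feasible. The remainder $R=F-F_{q^*}-C'$ is zero, is a single atom, or agrees with $F-F_{q^*}$ strictly between the endpoints of its own support. In each case $R=F_b-F_a$ for some $q^*\le a\le b\le1$. By Lemma~\ref{lem:reduce}, the resulting interval policy attains the bound. This proves (i).

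If nothing is disclosed after the test, treatment is determined by $s$. Integrating \eqref{eq:test} over the treated alone then shows that $(T,0)$ is feasible, so $|T|\le q_W$ by Lemma~\ref{lem:cutoff}. Conversely, warning-in-advance with cutoff $q_W$ treats $F_{q_W}$. This proves (ii).

\bigskip
\noindent\textbf{Step 3:} If $q^*=q_W<q_e$, a function satisfying \eqref{eq:sandwich} exists.

\medskip
Since $S<0$ on $(q_W,q_e]$, continuity gives $S(q_W)\le0$. Let $(u,w)$ attain \eqref{eq:dual} at $q_W$. The first integral there is at least $\Delta(F_{q_W},0)\ge0$, and the second is nonnegative. So both vanish. In particular, $u\le w$ on $\supp(F-F_{q_W})$, which contains $t$ and $p_H$.

Replace $w$ on $[t,p_H]$ by its chord. The new function is concave and no larger than $w$, hence no larger than $V_0$. On $[t,p_H]$ it dominates the convex function $u$, and hence $V$. Its integral against $F_{q_W}$ is unchanged, because that group lies in $[p_L,t]$.

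\bigskip
\noindent\textbf{Step 4:} If $F(\{p_L\})\le q_W<q_e$ and a function as in (iii) exists, then $q^*=q_W$.

\medskip
Take $q>q_W$ and $C\le F-F_q$. The group $C$ lies in $[t,p_H]$, where $w$ is affine and dominates $V$, so $\cV(C)\le\int w\,dC$. Since $w$ is concave and below $V_0$, we also have $\cV_0(F_q+C)\ge\int w\,d(F_q+C)$. Therefore
\[
S(q)\le\int(v-w)\,dF_q=\int_{q_W}^q\bigl(v-w(Q(r))\bigr)\,dr .
\]
It suffices to show that $w(Q(r))>v$ for all $r>q_W$.

We have $w(t)\ge v$ and $w(p_H)\ge V(p_H)>v$, so $w>v$ on $(t,p_H]$. If $w(t)>v$, the claim follows. Suppose $w(t)=v$. Then $w$ has positive slope to the right of $t$, and concavity gives $w<v$ on $[p_L,t)$. The equality in \eqref{eq:sandwich} forces $F([p_L,t))=F_{q_W}([p_L,t))=0$, so $t=p_L$. But then $r>q_W\ge F(\{p_L\})$ implies $Q(r)>t$, and the claim follows again.

For a fear-reactive patient, the pair consisting of the atom at $p_L$ and $C=0$ is feasible. Thus $q_W\ge F(\{p_L\})$, and Steps 3 and 4 prove (iii).

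\bigskip
\noindent\textbf{Step 5:} Part (iv).

\medskip
For a fear-avoidant patient and $q>0$, we have $\cV_0(F_q)\ge qV_0(p_L)>qv$. So $q_W=0$ and $t=p_L$. If $F(\{p_L\})=0$, Steps 3 and 4 give the criterion in terms of affine functions.

Suppose $q^*>0$. Under an optimal policy, let $H_1$ and $H_0$ be the laws of $m^1$ and $m^0$ conditional on testing. They have equal means and satisfy the required inequalities. They are concentrated on $J$, because a posterior mean equals an endpoint of $I$ only if $p$ does. The mean of a bounded random vector is a finite convex combination of points of any set in which it almost surely lies. Applying this to $(m^1,V(m^1),\mathbf 1\{m^1\le k\})$ and to $(m^0,V_0(m^0))$ makes both supports finite.

Conversely, take $H_1,H_0$ as in (iv). Let $x\le x'$ be the smallest and largest points of the union of their supports, and write the common mean as $\lambda x+(1-\lambda)x'$. Each point of $J$ is the mean of a probability measure bounded by a multiple of $F$. For an endpoint, use its atom. For an interior point, mix the conditional laws of $p$ below and above it.

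Choose such measures $\nu,\nu'$ for $x,x'$. For small $\epsilon>0$, the measure $G=\epsilon(\lambda\nu+(1-\lambda)\nu')$ is a group, and
\[
\epsilon H_i\preceq\epsilon\bigl(\lambda\delta_x+(1-\lambda)\delta_{x'}\bigr)\preceq G,\qquad i=0,1 .
\]
Let an ex ante message identify $G$, and follow it with disclosures generating $H_1$ after a test and $H_0$ after a refusal. The patient takes the test and is treated with positive probability.\qed

\subsection{Proof of Corollary \ref{cor:slope}}\label{pf:slope}

Let $T=F_{q_W}$, and let $H$ be the distribution of posterior means under the given harshest disclosure. Since $v>V_0(p_L)$, we have $q_W>F(\{p_L\})$ and $t>p_L$. Full support gives $t=\max\supp T$. Since $q_W<q_e$, continuity gives $\cV_0(T)=q_Wv$.

Call a continuous concave $w\le V_0$ a \textit{price} if $\int w\,dT=q_Wv$. A price exists by \eqref{eq:prices}. I claim that every price satisfies
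\begin{equation}\label{eq:contact}
w(t)=V_0(y)+V_0'(y)(t-y),\qquad w'(t+)\le V_0'(y)\le w'(t-),
\end{equation}
where the right derivative is omitted if $t=p_H$.

The chain $\int V_0\,dH\ge\int w\,dH\ge\int w\,dT=\int V_0\,dH$ gives $w(y)=V_0(y)$ and $\int w\,d(H-T)=0$. If $y=t$, then \eqref{eq:contact} holds because $w$ touches $V_0$ from below at $t$.

If $y<t$, note that $y\ge m(T)>p_L$. The continuous function $g(x)=\int(p-x)^+\,d(T-H)$ is positive on $[y,t)$, and hence on some $(y-\epsilon,t)\subset I$. Let $\rho$ be the restriction of the nonnegative measure $-w''$ to a compact subinterval of $(y-\epsilon,t)$. The function $p\mapsto w(p)+\int(p-x)^+\rho(dx)$ is concave. Integrating it against $H-T$ gives $-\int g\,d\rho\ge0$, so $\rho=0$. Thus $w$ is affine on $[y-\epsilon,t]$. There it must be the tangent to $V_0$ at $y$, which gives \eqref{eq:contact}.

If a price satisfies \eqref{eq:sandwich}, its slope on $[t,p_H]$ is the required $\sigma$, with $\sigma=V_0'(y)$ if $t=p_H$. Conversely, given $\sigma$, replace any price on $[t,p_H]$ by the line in the statement. By \eqref{eq:contact} the result is continuous and concave. It lies below $V_0$ and satisfies \eqref{eq:sandwich}.\qed

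\subsection{Proof of Proposition \ref{prop:concave}}\label{pf:concave}

\noindent\textbf{Step 1:} The surplus from reassurance.

\medskip
Let $\mathcal L$ be the convex set of affine functions that dominate $W$ on $I$ and have slope in $W'(I)$. Then $|C|W(m(C))=\min_{\ell\in\mathcal L}\int\ell\,dC$, where the left-hand side is zero if $C=0$. Each member of $\mathcal L$ dominates the tangent with the same slope. The minimax theorem therefore gives
\begin{equation}\label{eq:B}
B(q)=\max_{C\le F-F_q}\Bigl[|C|W(m(C))-\int V_0\,dC\Bigr].
\end{equation}
Since $W\le V$, we have $D(F_q)+B(q)\le S(q)$.

Take any optimal policy, and let $A$ be the event that the patient is reassured. Let $m$ attain the minimum defining $B(q^*)$. Integrating \eqref{eq:test} over the tested and using $T=F_{q^*}$ yields
\begin{equation}\label{eq:chain}
-D(F_{q^*})\le\E[W(m^1)\mathbf 1_A]-\int V_0\,dC\le\int(\ell_m-V_0)\,dC\le B(q^*).
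\end{equation}
This proves the formula for $q^*$. Pooling a maximizer of \eqref{eq:B} at $q^*$ into one message then satisfies the testing constraint. By Lemma~\ref{lem:spread}, that maximizer can be taken to have the form required by an interval policy. This proves (i).

\bigskip
\noindent\textbf{Step 2:} For $q<1$, $B(q)>0$ if and only if $Q(q)<\gamma$.

\medskip
If $Q(q)\ge\gamma$, the chord of $V_0$ over $[Q(q),p_H]$ lies between $W$ and $V_0$. Then \eqref{eq:B} gives $B(q)=0$. If $B(q)=0$, some tangent $\ell_m$ lies below $V_0$ on $\supp(F-F_q)$, and in particular at $Q(q)$ and $p_H$. The chord then dominates $\ell_m\ge W$, so $Q(q)\ge\gamma$.

If $q_W=q_e$, then $q^*=q_W$. Suppose $q_W<q_e$. If $t<\gamma$, then $D(F_{q_W})+B(q_W)>0$, and continuity gives $q^*>q_W$. If $t\ge\gamma$, then $D(F_q)+B(q)=D(F_q)<0$ on $(q_W,q_e]$. This proves (ii).

\bigskip
\noindent\textbf{Step 3:} Uniqueness.

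\medskip
Under the hypotheses of (iii), continuity and the definition of $q_W$ give $B(q^*)=-D(F_{q^*})>0$. So, for the same $m$, every optimal policy makes \eqref{eq:chain} an equality throughout and has $C\ne0$. Strict concavity forces $m^1=m$ on $A$.

The function $\ell_m-V_0$ is strictly convex and so has at most two zeros. As $F$ is atomless, $C$ must be the restriction of $F-F_{q^*}$ to $\{\ell_m>V_0\}$. This set excludes $m$, because $W(m)<V_0(m)$. Yet $C$ has mean $m$, so it has mass on both sides of $m$. Hence $\ell_m-V_0$ has two zeros in $(Q(q^*),p_H)$. Their ranks are the required $a$ and $b$.\qed

\subsection{Proof of Corollary \ref{cor:scope}}\label{pf:scope}

If $q_W<q_e$, then $t\ge n$, since otherwise $D(F_q)$ would increase just to the right of $q_W$. The first claim now follows from Proposition~\ref{prop:concave}(ii).

If $n<\gamma$, there is $\pi\in(0,1)$ such that
\[
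g(x)=W\bigl((1-\pi)x+\pi p_H\bigr)-(1-\pi)V_0(x)-\pi V_0(p_H)
\]
is positive at $x=n$. Fix $0<\eta<\min\{\varepsilon,1\}$. Choose $x\in(n,k)$ so close to $n$ that $\eta g(x)>V_0(x)-v>0$. For small $\beta>0$, set
\[
T=\beta\delta_{p_L}+(1-\eta-\beta)\delta_x,\qquad C=\eta\bigl((1-\pi)\delta_x+\pi\delta_{p_H}\bigr),\qquad F=T+C .
\]
The group $T$ lies below $k$, and $\Delta(T,C)\ge\eta g(x)-(V_0(x)-v)>0$. So $q^*\ge1-\eta$. On the other hand, $D(F_{q_W})\ge0$ implies
\[
(q_W-\beta)\bigl(V_0(x)-v\bigr)\le\beta\bigl(v-V_0(p_L)\bigr).
\]
Hence $q_W\to0$ as $\beta\to0$.\qed

\subsection{Proof of Proposition \ref{prop:commit}}\label{pf:commit}

\noindent\textbf{Step 1:} Optimal disclosure once the test has been taken.

\medskip
At an interim belief $G$, the doctor chooses a treated subgroup subject only to the treatment constraint. By the comparison of means in Lemma~\ref{lem:cutoff}, her unique optimal choice is the largest lower tail of $G$ that meets this constraint. So either everyone is treated, or the constraint binds and all untreated prognoses exceed $k$. Conversely, treating a lower tail with mean $k$ is optimal if all remaining prognoses exceed $k$.

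In the constructions below, patients outside the listed groups receive a separate ex ante message. It is followed by a post-test disclosure that is optimal in this sense, which cannot lower the gain. Every refusal is followed by full disclosure.

\bigskip
\noindent\textbf{Step 2:} Necessity of \eqref{eq:credible}.

\medskip
The condition is automatic unless $q_W<q^*$ and $t<k$, so assume both. Take a credible optimal policy. Let $T'$ be the group receiving ex ante messages after which the patient is tested and surely treated. Integrating \eqref{eq:test} over these messages shows that $(T',0)$ is feasible, so $q'=|T'|\le q_W$. After every other message that leads to a test, the treatment constraint binds. Hence
\[
\int_0^{q^*}(k-Q)\,dr=\int(k-p)\,dT'\le\int_0^{q'}(k-Q)\,dr\le\int_0^{q_W}(k-Q)\,dr ,
\]
where the last step uses $t<k$. This is \eqref{eq:credible}.

\bigskip
\noindent\textbf{Step 3:} Sufficiency of \eqref{eq:credible}.

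\medskip
If $q_W=q^*$, warn the group $F_{q_W}$ and treat all of it. Suppose $q_W<q^*$. The function $x\mapsto\int_x^{q^*}(Q-k)\,dr$ is nonpositive at $0$ and nonnegative at $q_W$. It therefore vanishes at some $x\in[0,q_W]$, and the group $N=F_{q^*}-F_x$ has mean $k$.

Since $D(F_q)$ is concave in $q$, we have $D(F_x)\ge0>D(F_{q^*})$. So $D(F_{q^*}-\lambda N)=0$ for some $\lambda\in(0,1]$. Let $C$ attain \eqref{eq:B} at $q^*$, and use the following two ex ante messages.

The first identifies $F_{q^*}-\lambda N$, and nothing is disclosed after the test. This group has zero testing surplus and meets the treatment constraint, so all of it is tested and treated.

The second identifies $\lambda N+C$, and the post-test disclosure separates $\lambda N$ from $C$. The testing surplus is at least $D(\lambda N)+B(q^*)=D(F_{q^*})+B(q^*)\ge0$. The group $\lambda N$ is a lower tail of $\lambda N+C$ with mean $k$. Since $F(\{k\})=0$, all prognoses in $C$ exceed $k$.

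By Step 1 the policy is credible, and it treats $F_{q^*}$.

\bigskip
\noindent\textbf{Step 4:} Part (ii).

\medskip
Let $q_k=F([0,k])$. Under a credible policy, $C\le F-F_{q_k}$ by Step 1. The argument for \eqref{eq:chain} then gives $D(T)+B(q_k)\ge0$. For a fear-avoidant patient, $T\ne0$ implies $D(T)<0$. Thus $B(q_k)>0$, which means $k^+<\gamma$ by Step 2 of Appendix~\ref{pf:concave}.

Conversely, if $k^+<\gamma$, choose $q\in(q_k,1)$ with $Q(q)<\gamma$, and let $C$ attain $B(q)>0$ in \eqref{eq:B}. The group $F_q$ has mass on both sides of $k$. It therefore contains a nonzero group $T$ with mean $k$, which can be scaled down until $D(T)+B(q)\ge0$. Identify $T+C$ before the test and separate $T$ from $C$ after it. This policy is credible and treats $T$.\qed

\subsection{Proof of Proposition \ref{prop:multi}}\label{pf:multi}

Let $F$ now be the law of $z$. Think of $s^1$ as drawn whether or not the patient is sick. If the messages give $z$ the posterior mean $x$, then he is sick with probability $x_1$. Conditional on sickness, the means of $p,\bar p,c$ are $x_2/x_1$, $x_3/x_1$, $x_4/x_1$. His payoffs and the doctor's gain are therefore
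\begin{align*}
V(x)&=1-x_1+x_1\,\phi\bigl(\max\{x_2,\,x_3-x_4\}/x_1\bigr),\\
V_0(x)&=\phi(1-x_1+x_2),\\
P(x)&=(x_3-x_2)\,\mathbf 1\{x_3-x_4\ge x_2\}.
\end{align*}
On the convex hull of $\supp F$, the functions $V$ and $V_0$ are continuous, and $P$ is nonnegative and upper semicontinuous.

Consider the problem of maximizing $\int P\,dH_1$ subject to
\[
0\le G\le F,\qquad H_1\preceq G,\qquad H_0\preceq G,\qquad \int V\,dH_1\ge\int V_0\,dH_0 .
\]
Every policy yields such a triple, by restricting to the event of testing and integrating \eqref{eq:test}. Conversely, by Strassen's theorem, recommending the test to $G$ and then generating $H_1$ or $H_0$ gives a gain of at least $\int P\,dH_1$. The constraint set is nonempty and compact, so an optimum exists. Replacing $G$ by the measure $G'$ of Lemma~\ref{lem:spread}, with $H_1$ and $H_0$ unchanged, preserves optimality. This proves (i).

For (ii), keep this optimum, and let $T\le G'$ be its treated group. Let $Z=\{\int z\,dT':0\le T'\le G'\}$, a convex subset of $\mathbb R^4$. Take any $T'\le G'$ whose moment vector $\xi=\int z\,dT'$ satisfies $\xi_3-\xi_4\ge\xi_2$. Disclosing only membership in $T'$ induces treatment there and gives a gain of at least $\xi_3-\xi_2$.

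Let $\Psi(\xi)$ be the patient's total payoff on $G'$ from accepting treatment exactly in $T'$. It depends on $T'$ only through $\xi$, it is nondecreasing in $\xi_3$, and it is a lower bound on his payoff from testing. Each branch of $V$ is concave when $\phi$ is concave. Jensen's inequality thus gives $\Psi(\xi^*)\ge\int V\,dH_1$ at $\xi^*=\int z\,dT$. So disclosing only membership in $T$ is optimal.

If $\xi^*$ were interior to $Z$, raising its third coordinate would preserve both incentive constraints and strictly raise the gain. Hence some $e\ne0$ supports $Z$ at $\xi^*$, and $T$ maximizes $\int e\cdot z\,dT'$ over $0\le T'\le G'$. The sign of $e\cdot z$ is that of $e\cdot(1,p,\bar p,c)$, which is almost surely nonzero. Thus $T$ is the restriction of $G'$ to $\{e\cdot(1,p,\bar p,c)>0\}$. On the compact support of the prior, this set is one side of a plane.\qed

\section*{References}
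\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

Arieli, I., Y. Babichenko, R. Smorodinsky, and T. Yamashita (2023): ``Optimal Persuasion via Bi-Pooling,'' \textit{Theoretical Economics}, 18.

Beiglb\"ock, M., and N. Juillet (2016): ``On a Problem of Optimal Transport under Marginal Martingale Constraints,'' \textit{Annals of Probability}, 44.

Caplin, A., and J. Leahy (2001): ``Psychological Expected Utility Theory and Anticipatory Feelings,'' \textit{Quarterly Journal of Economics}, 116.

Chen, Z. (2024): ``Information Greenhouse: Optimal Persuasion for Medical Test-Avoiders,'' arXiv:2407.02948. Numbered results refer to the revised version.

Dworczak, P., and A. Kolotilin (2024): ``The Persuasion Duality,'' \textit{Theoretical Economics}, 19.

Dworczak, P., and G. Martini (2019): ``The Simple Economics of Optimal Persuasion,'' \textit{Journal of Political Economy}, 127.

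Gentzkow, M., and E. Kamenica (2016): ``A Rothschild--Stiglitz Approach to Bayesian Persuasion,'' \textit{American Economic Review}, 106.

Guo, Y., and E. Shmaya (2019): ``The Interval Structure of Optimal Disclosure,'' \textit{Econometrica}, 87.

Kleiner, A., B. Moldovanu, and P. Strack (2021): ``Extreme Points and Majorization: Economic Applications,'' \textit{Econometrica}, 89.

Koh, A., S. Sanguanmoo, and W. Zhong (2024): ``Persuasion and Optimal Stopping,'' arXiv:2406.12278.

Kolotilin, A. (2018): ``Optimal Information Disclosure: A Linear Programming Approach,'' \textit{Theoretical Economics}, 13.

Lipnowski, E., and L. Mathevet (2018): ``Disclosure to a Psychological Audience,'' \textit{American Economic Journal: Microeconomics}, 10.

Makris, M., and L. Renou (2023): ``Information Design in Multistage Games,'' \textit{Theoretical Economics}, 18.

Myerson, R. (1986): ``Multistage Games with Communication,'' \textit{Econometrica}, 54.

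Rosar, F. (2017): ``Test Design under Voluntary Participation,'' \textit{Games and Economic Behavior}, 104.

Schweizer, N., and N. Szech (2018): ``Optimal Revelation of Life-Changing Information,'' \textit{Management Science}, 64.

Sion, M. (1958): ``On General Minimax Theorems,'' \textit{Pacific Journal of Mathematics}, 8.

Strassen, V. (1965): ``The Existence of Probability Measures with Given Marginals,'' \textit{Annals of Mathematical Statistics}, 36.

\endgroup
\end{document}
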